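\documentclass[aps,eqsecnum,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}
\def\be{\begin{eqnarray}}
\def\en{\end{eqnarray}}
\def\non{\nonumber}
\def\la{\langle}
\def\ra{\rangle}
\def\A{{\cal A}}
\def\q{{\bf q}}
\def\u{{\bf u}}
\def\G{{\bf G}}
\def\Abs{{\rm Abs}\,}

\title{Strong Decays of $p$-Wave Charmed Baryons\\ from Superconvergence Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In heavy hadron chiral perturbation theory the pion couplings of the $p$-wave charmed baryons are free parameters. Two of them, $h_2$ and $h_{10}$, have been fitted to widths, and the rest have been related to these by the quark model. We show that in the heavy quark limit the couplings obey sum rules which are linear in the decay amplitudes and are normalized by the ground-state couplings $g_1$ and $g_2$. The required high-energy behavior follows from unitarity and asymptotic freedom. In the approximation that the lowest $p$-wave states saturate the sums, all seven couplings $h_2,h_3,h_4,h_8,\dots,h_{11}$ are obtained in closed form, with no $p$-wave width as input. We find $\Gamma(\Xi_c(2815)^+)\approx2.2$ MeV, where the measured value is $2.43\pm0.26$ MeV and the latest fitted couplings give 7.5 MeV. The width of $\Sigma_{c0}(\frac12^-)$ is reduced from about 1 GeV to 200 MeV, close to that of the new $\Sigma_c(2900)$. The spin-$\frac12$ antitriplet states come out too narrow by a factor of 2 to 3.
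\end{abstract}
\maketitle

\section{Introduction}

Data on the strong decays of orbitally excited heavy baryons have improved greatly in the last decade. Belle has measured the widths of $\Xi_c(2790)$ and $\Xi_c(2815)$ \cite{Belle16} and has isolated the $D$-wave decay $\Lambda_c(2625)\to\Sigma_c\pi$ \cite{Belle23}. LHCb has observed several bottom counterparts \cite{LHCb19,LHCb23}, and this year it resolved the $\Lambda_c\pi$ structure above 2.8 GeV into two states \cite{LHCb26}.

The standard framework for these decays is heavy hadron chiral perturbation theory (HHChPT) \cite{Yan}. It describes pion emission from the lowest $p$-wave baryons by three $S$-wave couplings $h_2,h_3,h_4$ and four $D$-wave couplings $h_8,\dots,h_{11}$ \cite{PY}. Cheng and Chua \cite{CC06} extracted $h_2\approx0.437$ from $\Lambda_c(2595)$ and $h_{10}\approx0.86\times10^{-3}\,{\rm MeV}^{-1}$ from $\Sigma_c(2800)$. For the other couplings they used the quark model relations \cite{PY}
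\be \label{eq:QM}
|h_3|=\sqrt3|h_2|,\quad |h_4|=2|h_2|,\quad |h_8|=|h_9|=|h_{10}|,\quad |h_{11}|=\sqrt2|h_{10}|.
\en
Their update \cite{CC15} gives $h_2=0.63\pm0.07$ and $h_{10}\approx0.85\times10^{-3}\,{\rm MeV}^{-1}$. These values now face three difficulties. The $\Xi_c(2815)$ is predicted to be three times too broad, the rate of $\Lambda_c(2625)\to\Sigma_c\pi$ exceeds what Belle allows, and $\Sigma_{c0}(\frac12^-)$ is much too broad to be either of the LHCb states.

The couplings have also been computed in quark models \cite{QMod} and with light-cone sum rules \cite{Luo}. The known model-independent constraints are the Adler-Weisberger sum rules of Pirjol and Yan \cite{PY} (see \cite{CP} for mesons). They are quadratic in the couplings, and they bound the $h_i$ without determining them.

Here we study a different amplitude: pion emission when the velocity of the heavy quark is changed by a small amount. It satisfies superconvergence relations in which each excited state enters through the product of a decay amplitude and an Isgur-Wise form factor. The tools are old ones, namely superconvergence \cite{AFRF}, the soft pion theorem \cite{Adler}, and the bounding of a form factor by an inclusive rate \cite{Okubo}. To our knowledge the resulting sum rules are new.

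Section II introduces the states and their Isgur-Wise form factors. In Sec.~III we derive the sum rules, solve them for the seven couplings, and compare with experiment. Section IV contains our conclusions.

\section{Spectroscopy}

In the heavy quark limit a baryon is specified by the state $|n\ra$ of its light degrees of freedom, with energy $E_n$ and spin-parity $J_\ell^{P_\ell}$. The $s$-wave states are $\Lambda_c$ ($0^+$) and $\Sigma_c^{(*)}$ ($1^+$). The lowest $p$-wave states are $\Lambda_{c1}$ ($1^-$) and $\Sigma_{c0},\Sigma_{c1},\Sigma_{c2}$ ($0^-,1^-,2^-$). Each has a strange partner. The doublet $\Lambda_{c1}(\frac12^-,\frac32^-)$ consists of $\Lambda_c(2595)$ and $\Lambda_c(2625)$, and $\Xi_{c1}(\frac12^-,\frac32^-)$ consists of $\Xi_c(2790)$ and $\Xi_c(2815)$. Table \ref{tab:mass} lists the masses we use. The spin-averaged excitation energies of $\Lambda_{c1}$, $\Xi_{c1}$, $\Lambda_{b1}$ and $\Xi_{b1}$ are
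\be \label{eq:w}
w=330,\quad 341,\quad 298,\quad 301\ {\rm MeV},
\en
respectively.

\begin{table}[t]
\caption{Masses in MeV \cite{PDG,Belle16,Belle23,LHCb23}. The unobserved $\Xi_b'^0$ is given the isospin splitting of $\Xi_b^*$.} \label{tab:mass}
\begin{ruledtabular}
\begin{tabular}{llllll}
$\Lambda_c$ & 2286.5 & $\Xi_c^{+,0}$ & 2467.9, 2470.9 & $\Lambda_b$ & 5619.6\\
$\Sigma_c^0$ & 2453.8 & $\Xi_c'^{+,0}$ & 2578.4, 2579.2 & $\Sigma_b,\ \Sigma_b^*$ & 5813, 5833\\
$\Sigma_c^*$ & 2518 & $\Xi_c^{*+,0}$ & 2645.6, 2646.4 & $\Xi_b'^{0,-}$ & 5931.8, 5935.1\\
$\Lambda_c(2595)$ & 2592.3 & $\Xi_c(2790)^{+,0}$ & 2791.6, 2794.9 & $\Xi_b^{*0,-}$ & 5952.4, 5955.7\\
$\Lambda_c(2625)$ & 2628.0 & $\Xi_c(2815)^{+,0}$ & 2816.7, 2820.2 & $\Xi_b(6087)^0,\ \Xi_b(6100)^-$ & 6087.2, 6099.7
\end{tabular}
\end{ruledtabular}
\end{table}

Let $J=\bar h_{v'}h_v$ be the current that takes the heavy quark from rest to a small velocity $\u$. With the heavy quark spin factored out,
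\be \label{eq:T}
\xi_{nm}\equiv\la n,v'|J(0)|m,v\ra=\delta_{nm}+u^kT^k_{nm}+O(u^2).
\en
The vector operator $T^k$ connects states of opposite parity. It is $i$ times the generator $K^k$ of boosts of the light degrees of freedom \cite{LOR}. We need three known properties:
\be
\sum_n|\u\cdot{\bf T}_{n\Lambda}|^2&=&\rho^2u^2, \label{eq:Bj}\\
\sum_n(E_n-E_i)|\u\cdot{\bf T}_{ni}|^2&=&\tfrac12E_i\,u^2, \label{eq:Vol}\\
{}[K^k,K^l]&=&-i\epsilon^{klm}J_\ell^m . \label{eq:Ur}
\en
These are the sum rules of Bjorken \cite{Bj}, Voloshin \cite{Vol} and Uraltsev \cite{Ur}. In the first two a cutoff on hard gluons is understood, and $\rho^2$ is the slope of the $\Lambda_b\to\Lambda_c$ Isgur-Wise function. Equation (\ref{eq:Vol}) says that the mean energy in the new rest frame is $E_i\,v\cdot v'$, so it holds for every polarization of $i$.

\subsection{$\Lambda_c$ and $\Xi_c$}

We label spin-one states by a Cartesian index. For $\Lambda_{c1}$ with index $b$ we write $T^k_{b\Lambda}=\tau\delta^{kb}$. If the lowest level saturates Eq.~(\ref{eq:Bj}), then $\tau^2=\rho^2$. LHCb finds $\rho^2=1.63\pm0.11$ in the static approximation \cite{LHCb17}. By Eq.~(\ref{eq:Vol}) the value for $\Xi_{c1}$ is larger by $(m_{\Xi_b}-m_{\Lambda_b})/2w=175/600$. Thus
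\be \label{eq:tau}
\tau^2=1.63\quad(\Lambda_{c1}),\qquad \tau^2=1.92\quad(\Xi_{c1}).
\en

\subsection{$\Sigma_c$}

The nine states of $\Sigma_{c0},\Sigma_{c1},\Sigma_{c2}$ can be labeled $|kb\ra$ by two vector indices. The trace, antisymmetric and symmetric traceless parts have $J_\ell=0,1,2$, and we call the projectors on them $P_j$. This is only a choice of basis. By rotational invariance, the component of $T^k|\Sigma,b\ra$ in these states is $\sum_j\tau_jP_j|kb\ra$. Keeping only these states, we have
\be
(K^kK^l)_{ab}=\frac{\tau_1^2+\tau_2^2}{2}\,\delta^{kl}\delta^{ab}+\frac{\tau_0^2-\tau_2^2}{3}\,\delta^{ka}\delta^{lb}+\frac{\tau_2^2-\tau_1^2}{2}\,\delta^{kb}\delta^{la}.
\en
Since $(J_\ell^m)_{ab}=-i\epsilon^{mab}$, Eq.~(\ref{eq:Ur}) requires the third coefficient to exceed the second by 1. For a common excitation energy $w$, Eq.~(\ref{eq:Vol}) requires these two coefficients to sum to zero. It also fixes the first to be $E_\Sigma/2w=1.63+206/600=1.97$, where 206 MeV is the spin-averaged $\Sigma_b^{(*)}$--$\Lambda_b$ splitting. Hence
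\be \label{eq:tauj}
\tau_0^2=0.97,\qquad\tau_1^2=1.47,\qquad\tau_2^2=2.47 .
\en

\section{Strong decays}

Let $\A_{fn}(\q)/f_\pi$ be the on-shell amplitude for $n\to f\pi$, where the pion has energy $\omega$ and momentum $\q$, $q=|\q|$, and $f_\pi=132$ MeV. The rate is $q\la|\A|^2\ra/(2\pi f_\pi^2)$. The brackets denote an average over directions and initial spin and a sum over final spin.

Between $s$-wave states $\A_{fi}=\G_{fi}\cdot\q$. Dropping a common phase, we have for each charge channel
\be \label{eq:G}
G^k(\Lambda\leftrightarrow\Sigma_a)=\sqrt3\,g_2\,\delta^{ka},\qquad
G^k(\Sigma_b\to\Sigma_a)=-i\,\frac{3g_1}{2\sqrt2}\,\epsilon^{kab}.
\en
Put $Q^{ab}=q^aq^b-\frac13q^2\delta^{ab}$, so that $Q^{ab}Q^{ab}=\frac23q^4$. Let $b$ and $a$ be the initial and final spin-one indices, and let $X^{ab}$ be a normalized spin-two polarization tensor. The $p$-wave couplings are defined by
\be \label{eq:h}
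\A(\Lambda_{c1}\to\Sigma_c\pi)&=&h_2\,\omega\,\delta^{ab}-2h_8Q^{ab},\non\\
\A(\Sigma_{c0}\to\Lambda_c\pi)&=&h_3\,\omega,\non\\
\A(\Sigma_{c2}\to\Lambda_c\pi)&=&-2h_{10}Q^{ab}X^{ab},\\
\A(\Sigma_{c1}\to\Sigma_c\pi)&=&\tfrac{i}{\sqrt2}\left(h_4\,\omega\,\delta^{ab}+2h_9Q^{ab}\right),\non\\
\A(\Sigma_{c2}\to\Sigma_c\pi)&=&i\sqrt2\,h_{11}\epsilon^{lab}Q^{kl}X^{kb}.\non
\en
Up to signs, these are the couplings of \cite{PY,CC06}. Restoring the heavy quark spin gives the familiar widths\footnote{For $g_1$, Eq.~(\ref{eq:G}) corresponds to $\Gamma(\Sigma_c^*\to\Sigma_c\pi)=g_1^2q^3/(16\pi f_\pi^2)$, as in Eq.~(3.8) of \cite{PY}.}
\be \label{eq:widths}
\Gamma(\Lambda_{c1}(\tfrac12)\to\Sigma_c\pi)=\frac{h_2^2\,\omega^2q}{2\pi f_\pi^2},&&
\Gamma(\Lambda_{c1}(\tfrac32)\to\Sigma_c\pi)=\frac{2h_8^2\,q^5}{9\pi f_\pi^2},\non\\
\Gamma(\Lambda_{c1}(\tfrac32)\to\Sigma_c^*\pi)=\frac{h_2^2\,\omega^2q}{2\pi f_\pi^2}+\frac{2h_8^2\,q^5}{9\pi f_\pi^2},&&
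\Gamma(\Sigma_{c0}\to\Lambda_c\pi)=\frac{h_3^2\,\omega^2q}{2\pi f_\pi^2},\\
\Gamma(\Sigma_{c2}\to\Lambda_c\pi)=\frac{4h_{10}^2\,q^5}{15\pi f_\pi^2},&&
\Gamma(\Sigma_{c2}(\tfrac32)\to\Sigma_c^{(*)}\pi)=\frac{h_{11}^2\,q^5}{10\pi f_\pi^2}.\non
\en
For $\Xi_{c1}$ decays there is a further factor $\frac12$ for $\pi^\pm$ and $\frac14$ for $\pi^0$. In numerical work we follow \cite{CC06}: we use the physical c.m. values of $\omega$ and $q$, and multiply each width by the ratio of the final to the initial baryon mass.

\subsection{Sum rules}

We assume in this subsection that $m_Q\to\infty$, that the widths of the $s$-wave baryons can be neglected, and that the usual dispersion relations of local field theory hold. No saturation by resonances is assumed.

Let $i$ and $f$ be any two $s$-wave multiplets. Put $\Delta=E_f-E_i$ and $\G=\G_{fi}$. Up to equal-time terms, the amplitude for the current to turn $i$ into $f\pi$ is $M/f_\pi$, where
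\be \label{eq:M}
M=if_\pi\int d^4x\,e^{i\omega t-i\q\cdot{\bf x}}\,\theta(t)\,\la f,v'|[j_\pi(x),J(0)]|i,v\ra
\en
and $j_\pi$ is the source of the pion field. The current supplies the energy
\be
z=\omega+\Delta .
\en
At $\u=0$ the amplitude vanishes by orthogonality, so $M=u^kM^k+O(u^2)$.

Parity allows only even pion partial waves $L$ in $M^k$. Since an operator between $i$ and $f$ has rank at most two, the possibilities are $L=0$ with rank one, and $L=2$ with rank one or two. Therefore
\be \label{eq:ABC}
M^k=A^k(z)+q^k\,\q\cdot{\bf B}(z)+\epsilon^{klm}q^lq^nC^{mn}(z),
\en
with $C$ symmetric and traceless. Each coefficient is a matrix in the spins of $f$ and $i$.

The matrix element in Eq.~(\ref{eq:M}) does not depend on the pion momentum, and it vanishes for $t<|{\bf x}|$. A partial wave divided by $q^L$ depends on $q$ only through $j_L(q|{\bf x}|)/q^L$, which is an entire function of $\omega$. This is the situation met in forward scattering \cite{disp,PY}. As is done there, we take $A$, $B$ and $C$ to be analytic and polynomially bounded off the real axis. The retarded commutator defines them in the upper half plane and the advanced one in the lower half plane.

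\subsubsection{Absorptive parts}

Inserting a complete set of states in the commutator gives
\be \label{eq:abs}
\frac1\pi\Abs M=\sum_n\A_{fn}(\q')\,\xi_{ni}\,\delta(\omega'+E_f-E_n)-\sum_n\xi_{fn}\,\A_{ni}(\q)\,\delta(\omega+E_n-E_i).
\en
The sums include the continuum. In the first sum the pion is emitted by the moving baryon, so $\omega'=\omega-\u\cdot\q$ and $\q'=\q-\omega\u$ to first order.

The Kronecker delta in Eq.~(\ref{eq:T}) contributes
\be \label{eq:born}
\G\cdot(\q-\omega\u)\,\delta(z-\u\cdot\q)-\G\cdot\q\,\delta(z)
=\Delta\,\G\cdot\u\,\delta(z)-(\u\cdot\q)(\G\cdot\q)\,\delta'(z)+O(u^2).
\en
The delta functions keep the vertex on shell, so no derivative of a form factor appears. This term is fixed by Lorentz invariance, and it normalizes the sum rules.

The remaining terms contain one factor of $T^k$. For each negative-parity level $n$, summed over its spin states, we decompose as in Eq.~(\ref{eq:ABC}):
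\be
\A_{fn}T^k_{ni}&=&a^k_n+q^k\,\q\cdot{\bf b}_n+\epsilon^{klm}q^lq^rc_n^{mr},\non\\
T^k_{fn}\A_{ni}&=&\bar a^k_n+q^k\,\q\cdot\bar{\bf b}_n+\epsilon^{klm}q^lq^r\bar c_n^{mr}.
\en
With $w_n=E_n-E_i$ and $\bar w_n=E_n-E_f$, and with indices suppressed, we obtain
\be \label{eq:absABC}
\tfrac1\pi\Abs A&=&\Delta\,G\,\delta(z)+\sum_na_n\delta(z-w_n)-\sum_n\bar a_n\delta(z+\bar w_n),\non\\
\tfrac1\pi\Abs B&=&-G\,\delta'(z)+\sum_nb_n\delta(z-w_n)-\sum_n\bar b_n\delta(z+\bar w_n),\\
\tfrac1\pi\Abs C&=&\sum_nc_n\delta(z-w_n)-\sum_n\bar c_n\delta(z+\bar w_n).\non
\en

\subsubsection{High-energy behavior}

Define the inclusive excitation spectrum by $u^2\sigma_i(z)=\sum_n|\u\cdot{\bf T}_{ni}|^2\delta(z-w_n)$, averaged over the spin of $i$. The states $f\pi$ are among the $n$, and the pion phase space is $q\,d\omega/4\pi^2$. Hence, in the physical region,
\be \label{eq:unit}
\frac{q}{4\pi^2f_\pi^2}\,\la|u^kM^k|^2\ra\le u^2\sigma_i(z).
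\en
This holds on both sides of the cut, because one may use either in or out states. For $\omega<-m_\pi$ the amplitude describes $f\to i\pi$, and the same bound holds with $\sigma_f(-z)$.

At high energy the inclusive spectrum is dipole radiation of gluons \cite{CMU}:
\be
\int dz\,z^2\sigma_i(z)\,e^{-z/Y}\simeq\frac{8\alpha_s(Y)}{9\pi}\,Y^2\qquad(Y\to\infty).
\en
The left side is a correlator at the short Euclidean time $1/Y$, so local duality is not needed. Since $\sigma_i\ge0$, it follows that $\int_Y^{2Y}\sigma_i\,dz=O(\alpha_s(Y))$.

The $S$ wave $A+q^2B/3$ and the two $D$ waves add incoherently in Eq.~(\ref{eq:unit}). Consequently, if $\phi$ is any of $A$, $z^pB$ and $z^pC$ with $p=0,1,2$, then
\be \label{eq:mean}
\frac1Y\int_{Y<|z|<2Y}dz\,|z\,\phi(z\pm i0)|^2=O(\alpha_s(Y))\to0 .
\en
Both $\phi$ and $z\phi$ are polynomially bounded, and their boundary values are integrable at infinity against $1/z^2$. In each half plane they are therefore given by Poisson's formula, whose kernel at the point $\pm iY$ is $Y/[\pi(Y^2+z^2)]$. Applied to $z\phi$, this formula and Eq.~(\ref{eq:mean}) show that $Y\phi(\pm iY)\to0$. Applied to $\phi$, it then gives
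\be \label{eq:super}
\int dz\,\frac{Y^2}{Y^2+z^2}\,\Abs\phi(z)=\frac{\pi Y}{2i}\left[\phi(iY)-\phi(-iY)\right]\to0 .
\en

Substituting Eq.~(\ref{eq:absABC}), we arrive at the sum rules
\be
\sum_na_n-\sum_n\bar a_n&=&-\Delta\,G, \label{eq:SA}\\
\sum_nw_n^p\,b_n-\sum_n(-\bar w_n)^p\,\bar b_n&=&-G\,\delta_{p1}\qquad(p=0,1,2), \label{eq:SB}\\
\sum_nw_n^p\,c_n-\sum_n(-\bar w_n)^p\,\bar c_n&=&0\qquad\qquad\ \ (p=0,1,2). \label{eq:SC}
\en
Those with $p=0,1$ converge absolutely at high energy. The others are defined by the limit in Eq.~(\ref{eq:super}). None of them involves an expansion in $m_\pi$ or $1/N_c$.

\subsubsection{Soft pion limit}

Chiral symmetry supplies one more relation. By Eq.~(\ref{eq:mean}), $A$ needs no subtraction:
\be
A(z)=-\frac{\Delta\,G}{z}+\sum_n\frac{a_n}{w_n-z}+\sum_n\frac{\bar a_n}{\bar w_n+z}.
\en
The current $J$ commutes with the axial charges. A soft pion is therefore emitted only from the external legs \cite{Adler,Yan}, with amplitude $-\G\cdot\q'/(z-\u\cdot\q)+\G\cdot\q/z$. These graphs contribute $\omega G/z=G-\Delta G/z$ to $A$. The rest of $A$ must vanish at $\omega=0$ in the chiral limit. Hence
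\be \label{eq:Adler}
\sum_n\frac{a_n}{w_n-\Delta}+\sum_n\frac{\bar a_n}{\bar w_n+\Delta}=G,
\en
with corrections of order $m_\pi^2$, up to logarithms.

As an illustration take $i=\Lambda$ and $f=\Sigma$, and define $\tau$'s and $h$'s for every level in the same way as for the lowest. Then Eq.~(\ref{eq:SB}) with $p=1$ and Eq.~(\ref{eq:Adler}) read
\be
\sqrt3\,g_2&=&2\sum_{1^-}w\,\tau h_8+2\sum_{2^-}\bar w\,\tau_2h_{10}, \label{eq:ex1}\\
\sqrt3\,g_2&=&\sum_{1^-}\tau\Big(h_2+\frac{2q^2}{3\omega}h_8\Big)+\frac1{\sqrt3}\sum_{0^-}\tau_0h_3+\sum_{2^-}\frac{2q^2}{3\omega}\,\tau_2h_{10}.
\en
In each term $\omega$ and $q$ refer to the decay of that level.

\subsection{Couplings of $p$-wave charmed baryons}

We now make an approximation. We keep only the lowest $p$-wave states and neglect the splittings among $\Sigma_{c0},\Sigma_{c1},\Sigma_{c2}$. Each sum then has a single term, at energy $w$ or $\bar w$.

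The three relations (\ref{eq:SB}) give in turn $b=\bar b$, $(w+\bar w)b=-G$ and
\be \label{eq:ww}
w=\bar w .
\en
The relations (\ref{eq:SC}) give $c=\bar c=0$. Equations (\ref{eq:SA}) and (\ref{eq:Adler}) have the unique solution $a=\frac12(w-\Delta)G$ and $\bar a=\frac12(w+\Delta)G$. Since $w-\Delta$ is the pion energy $\omega$ in $n\to f\pi$, the result is
\be \label{eq:master}
\sum_n\A_{fn}(\q)\,T^k_{ni}=\frac12\left(\eta\,\omega\,G^k-\frac{Q^{kl}G^l}{w}\right),\qquad
\eta\equiv1-\frac{q^2}{3w\omega}.
\en
There are three cases to consider.

(i) For $i=\Lambda$ and $f=\Sigma_a$, the left side is $\tau(h_2\omega\delta^{ak}-2h_8Q^{ak})$. This fixes $h_2$ and $h_8$.

(ii) For $i=\Sigma_b$ and $f=\Lambda$, we contract with $\delta^{kb}/\sqrt3$ and with $X^{kb}$. This gives $\tau_0h_3=\frac32g_2\eta$ and $2\tau_2h_{10}=\sqrt3g_2/(2w)$.

(iii) For $i=\Sigma_b$ and $f=\Sigma_a$, the right side is
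\be
-\frac{3ig_1}{4\sqrt2}\left(\eta\,\omega\,\epsilon^{kab}-\frac{Q^{kl}\epsilon^{lab}}{w}\right).
\en
Its trace in $k$ and $b$ vanishes, as it must since $\Sigma_{c0}\to\Sigma_c\pi$ is forbidden. Contraction with $X^{kb}$ gives $\sqrt2\tau_2h_{11}=3g_1/(4\sqrt2w)$. To project on $\Sigma_{c1}$ we contract with $\epsilon^{ckb}/\sqrt2$. Using $\epsilon^{ckb}\epsilon^{kab}=-2\delta^{ac}$ and $\epsilon^{ckb}\epsilon^{lab}Q^{kl}=Q^{ac}$, we find $\tau_1\A=\frac34ig_1[\eta\omega\delta^{ac}+Q^{ac}/(2w)]$.

Altogether,
\be \label{eq:result}
&&h_2=\frac{\sqrt3\,g_2}{2\tau}\,\eta,\qquad h_3=\frac{3g_2}{2\tau_0}\,\eta,\qquad h_4=\frac{3\sqrt2\,g_1}{4\tau_1}\,\eta,\non\\
&&h_8=\frac{\sqrt3\,g_2}{4w\tau},\qquad h_9=\frac{3\sqrt2\,g_1}{16w\tau_1},\qquad h_{10}=\frac{\sqrt3\,g_2}{4w\tau_2},\qquad h_{11}=\frac{3g_1}{8w\tau_2},
\en
where $\eta$ is evaluated for the decay in question.

There is an independent check of the algebra. Set all the $\tau$'s equal, take $\eta=1$, and use the quark model ratio $g_1/g_2=\sqrt{8/3}$. Equation (\ref{eq:result}) then reproduces all five relations (\ref{eq:QM}), which were obtained in \cite{PY} from explicit wave functions. It also shows where those relations fail: the $\tau_j$ are unequal, and $\eta$ is far from 1 for an energetic pion. A cancellation like the one in $\eta$ is known in chiral quark models with oscillator wave functions \cite{QMod}. Here it is obtained without wave functions or constituent masses.

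Three ratios do not depend on the Isgur-Wise form factors:
\be \label{eq:ratios}
\frac{h_8}{h_2}=\frac1{2w\eta},\qquad\frac{h_9}{h_4}=\frac1{4w\eta},\qquad\frac{h_{11}}{h_{10}}=\frac{\sqrt3}{2}\,\frac{g_1}{g_2}.
\en
The first two tie $D$ waves to $S$ waves, which are independent in HHChPT even when Eq.~(\ref{eq:QM}) is imposed. The third allows $g_1$ to be measured from the branching ratios of $\Sigma_{c2}$, although $\Sigma_c^*\to\Sigma_c\pi$ is kinematically closed.

We take $g_2=0.565$ \cite{CC15} for all flavors. With Eqs.~(\ref{eq:w}), (\ref{eq:tau}) and (\ref{eq:tauj}), and with the $D$-wave couplings in units of $10^{-3}\,{\rm MeV}^{-1}$,
\be \label{eq:num}
\Lambda_{c1}:&&h_2=0.383\,\eta,\quad h_8=0.58,\non\\
\Xi_{c1}:&&h_2=0.353\,\eta,\quad h_8=0.52,\\
\Sigma_{cj}:&&h_3=0.86\,\eta,\quad h_4=0.81\,\eta,\quad h_9=0.61,\quad h_{10}=0.47,\quad h_{11}=0.67.\non
\en
Only $h_4$, $h_9$ and $h_{11}$ involve the unmeasured $g_1$, for which we have used $\sqrt{8/3}\,g_2$.

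\subsection{Accuracy of the saturation}

We have no rigorous error bound on Eq.~(\ref{eq:result}). The following considerations indicate its accuracy.

(i) The high-energy tail is bounded. For $\Lambda\to\Sigma\pi$, Eq.~(\ref{eq:unit}) summed over the three charge states gives $q^5|B|^2\le6\pi^2f_\pi^2\sigma_\Lambda$. States above $z_0$ therefore contribute at most
\be \label{eq:tail}
\sqrt6\,f_\pi\int_{z_0}^\infty dz\,z\,\sqrt{\sigma_\Lambda(z)/q^5}
\en
to the first term of Eq.~(\ref{eq:ex1}). For the perturbative spectrum $\sigma_\Lambda=8\alpha_s/(9\pi z)$ with $\alpha_s=0.4$, $z_0=1.2$ GeV and $\Delta=0.2$ GeV, this is 0.11. The lowest level has been assigned $\sqrt3g_2/2=0.49$.

(ii) A counting argument suggests that saturation becomes exact at large $N_c$. The light degrees of freedom then oscillate harmonically about the heavy quark \cite{largeN}, and among the oscillator levels $T^k$ reaches only the first. Other excitations have energy and strength of order one. By Eq.~(\ref{eq:unit}) they contribute $O(f_\pi)=O(N_c^{1/2})$ to Eq.~(\ref{eq:Adler}) and to Eq.~(\ref{eq:SB}) with $p=1$, whereas $G=O(N_c)$. The remaining conditions follow at leading order from spin-flavor symmetry \cite{DJM}, which relates the two cuts and removes $C$.

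(iii) The mass relation (\ref{eq:ww}) is a prediction. The $\Sigma_b(6097)$ lies 271 MeV above the $\Sigma_b^{(*)}$ centroid, to be compared with $w=298$ MeV.

(iv) The derivation applies unchanged to heavy mesons, where all the inputs are known independently. There $G^k=g\sigma^k$ for a charged pion, and the role of $\tau_j$ is played by $\sqrt3\,\tau_{3/2}$. The $D$-wave part of Eq.~(\ref{eq:master}) gives, summed over pion charges,
\be
\Gamma(B_2^*)=\frac{g^2}{48\pi f_\pi^2w^2\tau_{3/2}^2}\left(\frac25\frac{m_B}{m_{B_2^*}}\,q_{B\pi}^5+\frac35\frac{m_{B^*}}{m_{B_2^*}}\,q_{B^*\pi}^5\right).
\en
The static lattice values $g=0.49$ and $\tau_{3/2}=0.53$ \cite{lat}, with $w=420$ MeV, give 17 MeV. The measured width is 24 MeV \cite{PDG}. For $D_2^*$, with $g=0.57$ from the $D^*$ width and $w=470$ MeV, we obtain 29 MeV against the measured 47 MeV. The amplitudes are thus low by 17\% and 22\%.

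From (iv) we estimate an uncertainty of about 25\% in the couplings, or a factor of 1.5 in the widths.

\subsection{Strong decays of $p$-wave baryons}

Table \ref{tab:widths} compares our results with the data and with the two HHChPT fits.

\begin{table}[t]
\caption{Widths in MeV, and the ratios $R_{+,0}$ of Eq.~(\ref{eq:R}). The last two columns are evaluated from Eqs.~(\ref{eq:QM}) and (\ref{eq:widths}) with present masses and the central couplings quoted in Sec.~I. In \cite{CC06} the $D$-wave couplings are regarded as upper limits. The $\Sigma_c$ entries use solution A of \cite{LHCb26}. The $\Sigma_c$ and $\Sigma_b$ assignments are not established.} \label{tab:widths}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & Expt. \cite{Belle16,Belle23,LHCb19,LHCb23,LHCb26} & This work & Fit of \cite{CC15} & Fit of \cite{CC06}\\ \hline
$\Xi_c(2815)^+$ & $2.43\pm0.26$ & 2.2 & 7.5 & 3.9\\
$\Xi_c(2815)^0$ & $2.54\pm0.25$ & 2.4 & 8.3 & 4.3\\
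$R_+$ & $\approx0.11$ & 0.12 & 0.09 & 0.20\\
$R_0$ & $\approx0.10$ & 0.14 & 0.10 & 0.22\\
$\Lambda_c(2625)^+\to\Sigma_c^0\pi^+$ & $<0.018$ & 0.013 & 0.028 & 0.029\\
$\Sigma_c(2900)$ as $\Sigma_{c0}$ & $175\pm24$ & 200 & 1440 & 690\\
$\Sigma_c(2800)$ as $\Sigma_{c2}(\frac32^-)$ & $33\pm11$ & 25 & 81 & 83\\
$\Xi_b(6100)^-$ & $0.94\pm0.31$ & 0.82 & 2.7 & 1.3\\
$\Sigma_b(6097)^-$ as $\Sigma_{b2}(\frac32^-)$ & $29\pm4$ & 22 & 59 & 61\\ \hline
$\Xi_c(2790)^+$ & $8.9\pm1.0$ & 4.2 & 17 & 8.1\\
$\Xi_c(2790)^0$ & $10.0\pm1.1$ & 4.4 & 18 & 8.6\\
$\Xi_b(6087)^0$ & $2.4\pm0.5$ & 1.2 & 4.0 & 1.9
\end{tabular}
\end{ruledtabular}
\end{table}

For $\Xi_c(2815)^+$, the $S$-wave modes $\Xi_c^{*0}\pi^+$ and $\Xi_c^{*+}\pi^0$ have $q=94.6$ and 102.0 MeV and $\eta=0.948$ and 0.940. Together they contribute 1.98 MeV. The $D$ waves add 0.17 MeV, almost all of it from $\Xi_c'\pi$. Belle has also made a rough estimate of
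\be \label{eq:R}
R_+=\frac{\Gamma(\Xi_c(2815)^+\to\Xi_c'^0\pi^+)}{\Gamma(\Xi_c(2815)^+\to\Xi_c^{*0}\pi^+)\,{\cal B}(\Xi_c^{*0}\to\Xi_c^+\pi^-)}
\en
and of its isospin mirror $R_0$, from yields with errors of 20\% and 33\% \cite{Belle16}. Isospin and phase space give 0.66 and 0.60 for the two $\Xi_c^*$ branching fractions. These ratios test the first relation in Eq.~(\ref{eq:ratios}), which contains only masses, and the data agree with it.

For $\Lambda_c(2625)$, Belle finds a total width below 0.52 MeV and $\Gamma(\Sigma_c^0\pi^+)/\Gamma(\Lambda_c\pi^+\pi^-)=5.2\%$ \cite{Belle23}. The $\pi^+\pi^-$ branching fraction is at most $\frac23$, which gives the limit in the table, or $h_8<0.68\times10^{-3}\,{\rm MeV}^{-1}$. Our value satisfies this bound, while the value inferred from $\Sigma_c(2800)$ does not. Conversely, our $h_8$ implies a total width of at least about 0.4 MeV. That is more than the $\Sigma_c^{(*)}$ poles supply, so a direct two-pion amplitude is needed, as in \cite{Arifi}. The sum rules do not determine it.

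For $\Sigma_{c0}$, Eq.~(\ref{eq:QM}) led to the conclusion that the state is too broad to be seen \cite{CC06,CC15}. LHCb now reports two groups of solutions, and the best fit in each contains a $\frac12^-$ state \cite{LHCb26}. In solution A it has mass 2908 MeV and width $175\pm24$ MeV. In solution B it has mass 2848 MeV and width $99\pm22$ MeV. At these masses $\eta=0.47$ and 0.52, and we obtain 200 and 190 MeV. The $\Sigma_{c0}$ should therefore be observable, as quark model calculations also indicate \cite{QMod}, and our width favors solution A. The close agreement should not be overrated: using the state's own excitation energy, 411 MeV, in $\eta$ raises the width to 300 MeV.

The narrower state of solution A, at 2819 MeV, has the mass and width expected of $\Sigma_{c2}$. Its spin-parity is undetermined, although the best fit has $\frac32^+$.

Our results fall short for the spin-$\frac12$ antitriplet states. The last three widths in Table \ref{tab:widths} are low by a factor of about 2, and the older fit \cite{CC06} describes them better. Likewise, $h_2=0.38$ is well below the $0.63\pm0.07$ extracted from $\Lambda_c(2595)$. Part of this discrepancy is beyond any calculation in the heavy quark limit. The measured widths of $\Xi_c(2790)^+$ and $\Xi_c(2815)^+$ correspond to $h_2\approx0.46$ and 0.35, whereas heavy quark symmetry requires a single value. The corrections of order $1/m_c$ must therefore be sizable, and we have not computed them.

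\section{Conclusions}

We have studied the pion couplings of $p$-wave heavy baryons through the amplitude for pion emission by the heavy quark current near zero recoil. Our results are as follows.

\begin{itemize}
\item In the heavy quark limit the couplings satisfy the superconvergence relations (\ref{eq:SA})--(\ref{eq:SC}) and the soft pion sum rule (\ref{eq:Adler}). Their convergence follows from unitarity and asymptotic freedom, and they do not rely on the quark model.

\item Saturating the sum rules with the lowest states gives all seven couplings, Eq.~(\ref{eq:result}), in terms of $g_1$, $g_2$, masses and the slope of the $\Lambda_b\to\Lambda_c$ form factor. This includes $h_2$ and $h_{10}$, which HHChPT had to take from data. The quark model relations are a special case. Saturation is an approximation, which we estimate to be good to about 25\% in the amplitudes.

\item The widths of $\Xi_c(2815)$ and $\Xi_b(6100)$ are reproduced to within 15\%. With the stated assignments, those of $\Sigma_c(2800)$, $\Sigma_c(2900)$ and $\Sigma_b(6097)$ are reproduced to within 30\%. The latest fitted couplings overestimate these widths by factors of 2 to 8. The limit on $\Lambda_c(2625)\to\Sigma_c\pi$ is also respected.

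\item The spin-$\frac12$ antitriplet widths are underestimated by a factor of 2 to 3. Their description requires an extension of the sum rules to order $1/m_Q$.
\end{itemize}

\end{document}
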